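\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb C\mathbb P^1}
\newcommand{\Or}{\mathcal O}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{On semiconjugacies and Galois closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Pakovich, every solution of $A\circ X=X\circ B$ in rational
functions of degree at least two either arises from repeated interchanges of
compositional factors, or consists of minimal holomorphic maps between
orbifolds of non-negative Euler characteristic. We give a short proof of the
whole theorem. The two orbifolds are read off from two function fields, each
of which embeds in the other, and their properties follow from Abhyankar's
lemma and the classical Riemann--Hurwitz formula.
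\end{abstract}

\section{Introduction}
Let $A$, $B$, $X$ be complex rational functions of degree at least two
satisfying
\begin{equation}\label{semi}
A\circ X=X\circ B,
\end{equation}
so that $X$ semiconjugates $B$ to $A$. Such triples were described by
Pakovich \cite{P16}, and the purpose of this note is to prove his theorem in
a simpler way.

One source of solutions is the passage from $V\circ U$ to $U\circ V$.
Repeating it, we obtain the triples for which there are rational functions
$U_i,V_i$, $1\le i\le k$, with
\begin{equation}\label{chain}
\begin{gathered}
B=V_1\circ U_1,\qquad
U_i\circ V_i=V_{i+1}\circ U_{i+1}\quad(1\le i<k),\\
A=U_k\circ V_k,\qquad X=U_k\circ\dots\circ U_1.
\end{gathered}
\end{equation}
In the notation of \cite{P16}, these equalities give in particular
$B\sim A$.

The other solutions involve orbifolds. An \emph{orbifold} $\Or$ on $\CP$ is
given by a function $\nu:\CP\to\{1,2,\dots\}$ equal to one outside a finite
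set. Its \emph{signature} is the list of values of $\nu$ at the points where
$\nu>1$, and its \emph{Euler characteristic} is
\[
\chi(\Or)=2-\sum_{a\in\CP}\Bigl(1-\frac1{\nu(a)}\Bigr).
\]
For a non-constant rational function $f$, let $f^*\Or$ be the orbifold given
by
\[
\nu'(b)=\frac{\nu(f(b))}{\gcd\bigl(\deg_bf,\ \nu(f(b))\bigr)},
\]
where $\deg_bf$ is the local degree. One calls $f:\Or'\to\Or$ a
\emph{minimal holomorphic map} if $\Or'=f^*\Or$. A function $f$ of degree at
least two is a \emph{Latt\`es function} if, for some orbifold of zero Euler
characteristic,
\begin{equation}\label{lattes}
\nu(f(b))=\nu(b)\deg_bf,\qquad b\in\CP.
\end{equation}
This is the description used in \cite{P16}. It is equivalent to the usual
one by self-maps of tori (\cite{Mil}, Theorem 4.1).

With these definitions, Theorem 1.1 of \cite{P16} reads as follows.

\begin{theorem}[Pakovich]\label{main}
For rational functions $A,B,X$ of degree at least two satisfying
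\eqref{semi}, at least one of the following statements is true.
\begin{enumerate}
\item[\rm (I)] Equalities \eqref{chain} hold for some rational functions
$U_i,V_i$.
\item[\rm (II)] There are orbifolds $\Or_1,\Or_2$ on $\CP$ for which every
arrow in
\[
\begin{CD}
\Or_1 @>B>> \Or_1\\
@VVXV @VVXV\\
\Or_2 @>A>> \Or_2
\end{CD}
\]
is a minimal holomorphic map, and either
\begin{enumerate}
\item[\rm (a)] $\chi(\Or_1)=\chi(\Or_2)=0$, and both $A$ and $B$ are
Latt\`es functions, or
\item[\rm (b)] $0<\chi(\Or_2)<\chi(\Or_1)$, the signature of $\Or_2$ is in
the list
\begin{equation}\label{list}
(n,n),\ (2,2,n)\ \ (n\ge2),\quad (2,3,3),\ (2,3,4),\ (2,3,5),
\end{equation}
and the signature of $\Or_1$ is in this list or is empty.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{P16} has two stages. The first treats \emph{primitive}
solutions, those with $\C(X,B)=\C(z)$, by means of the monodromy of fiber
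products and a Riemann--Hurwitz inequality for orbifolds. The second reduces
an arbitrary solution to a primitive one and then carries the orbifolds back
along the reduction, one step at a time. To control the signature at each
step, it uses a composition rule for minimal maps, universal covers of
orbifolds, and functions equivariant under finite M\"obius groups.

In \cite{P18} Pakovich gave two short proofs that, for a primitive solution,
the Galois closure of $\C(z)/\C(X)$ has genus at most one. The second of
them, inspired by Medvedev and Scanlon \cite{MS}, is the closest predecessor
of our argument. It realizes the closure as a periodic curve of
$(B,\dots,B)$ and applies the Riemann--Hurwitz formula to the resulting
self-map. That paper refers to \cite{P16} for the minimality of the maps,
and it does not construct the orbifolds for non-primitive solutions. The
method of \cite{P16} has since been extended to compact Riemann surfaces
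\cite{P20}, to twisted rational maps \cite{NZ}, and to topological branched
coverings \cite{P26b}. The last paper proves a topological version of
Theorem \ref{main}. It again passes through primitive solutions and uses the
orbifold results of \cite{P16}.

Our proof has a single stage and needs nothing about orbifolds beyond the
definitions above. For large $k$, we take the Galois closure $L$ of
$\C(X,B^{\circ k})$ over $\C(X)$, and put $N=L(z)$. The orbifolds $\Or_2$
and $\Or_1$ record the branching of $L/\C(X)$ and of $N/\C(z)$. A degree
count shows that the substitution $\sigma:z\mapsto B(z)$ acts on both
fields, and then the inclusions
\[
\sigma^k(N)\subseteq L\subseteq N
\]
show that the two fields have the same genus. This remark takes the place of
the step-by-step transfer of orbifolds, and it is the main new point.

Several of the ingredients are known. Lemma \ref{lur} is the reduction from
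Section 6 of \cite{P16}, written in terms of fields. The idea of bounding
the genus of a Galois closure by a self-map is taken from \cite{P18}, and a
lemma of Pakovich on lifting commutative squares to Galois closures can be
found in Section 2.2 of \cite{P26a}. Lemma \ref{abh} is a form of
Abhyankar's lemma (\cite{St}, Theorem 3.9.1), which is also applied to
functional equations in \cite{P26a}, \cite{P26b}, and Lemma \ref{eul} is
classical. In difference algebra, the stable value of $\C(X,B^{\circ k})$ is
an instance of the strong core of Toma\v si\'c and Wibmer \cite{TW}. We do
not rely on any of these sources. The only facts assumed are elementary
Galois theory, the L\"uroth theorem, the correspondence between function
fields and compact Riemann surfaces, and the Riemann--Hurwitz formula.

The second section attaches an orbifold to a Galois extension of a rational
function field. The third constructs the fields $L$ and $N$. The fourth
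contains the proof of Theorem \ref{main} and two examples.

\section{Galois extensions and orbifolds}
In this section we fix the notation and prove two general lemmas.

All fields lie in a fixed algebraic closure $\Omega$ of $\C(z)$, and a
product of fields means their compositum. If $L/K$ is a finite Galois
extension and $K\subseteq K'$, then (\cite{La}, Chapter VI, Theorem 1.12)
\begin{equation}\label{gal}
K'L/K'\ \text{ is Galois of degree }\ [L:L\cap K'].
\end{equation}

A finitely generated extension $L\ne\C$ of $\C$ inside $\Omega$ is the field
of meromorphic functions on a compact Riemann surface $R_L$, whose genus we
denote by $g(L)$. An inclusion $L'\subseteq L$ of such fields corresponds to
a holomorphic map $\pi:R_L\to R_{L'}$ of degree $[L:L']$, and the
Riemann--Hurwitz formula says that
\begin{equation}\label{rh}
2g(L)-2=[L:L']\,\bigl(2g(L')-2\bigr)+\sum_{p\in R_L}(\deg_p\pi-1).
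\end{equation}
In particular, $g(L')\le g(L)$.

Suppose that $x\in L\setminus\C$ and that $L/\C(x)$ is Galois. The Galois
group is transitive on each fiber of $x:R_L\to\CP$, so the rule
\[
\nu(x(p))=\deg_px,\qquad p\in R_L,
\]
defines an orbifold on $\CP$. We denote it by $\Or(L,x)$. A $\C$-embedding
$\sigma:L\to\Omega$ identifies $R_{\sigma(L)}$ with $R_L$ and $\sigma(x)$
with $x$. Hence
\begin{equation}\label{iso}
g(\sigma(L))=g(L),\qquad \Or(\sigma(L),\sigma(x))=\Or(L,x).
\end{equation}

\begin{lemma}\label{abh}
Let $L/\C(x)$ be a finite Galois extension, and let $x=f(y)$, where
$y\in\Omega$ and $f$ is a rational function. Then
$f^*\Or(L,x)=\Or(\C(y)L,\,y)$.
\end{lemma}

\begin{proof}
The field $P=\C(y)L$ is Galois over $\C(y)$ by \eqref{gal}. Let $\nu$ be the
function defining $\Or(L,x)$. Take $p\in R_P$ and put
\[
b=y(p),\qquad a=f(b),\qquad e=\nu(a),\qquad m=\deg_bf,\qquad l=\lcm(e,m).
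\]
Let $t=x-a$, or $t=1/x$ if $a=\infty$. There are local coordinates $s$ at
$p$, $u$ at the image of $p$ in $R_L$, and $v$ at $b$, such that
\[
t=s^r=u^e=v^m,\qquad r=\deg_px.
\]
Thus $l$ divides $r$, and $u,v$ are constant multiples of powers of
$s^{r/l}$. Therefore all elements of $L$ and of $\C(y)$, and so all elements
of $P$, are Laurent series in $s^{r/l}$. Since $P$ contains a function with
a simple zero at $p$, we get $r=l$. Hence
$\deg_py=r/m=e/\gcd(m,e)$, as required.
\end{proof}

\begin{lemma}\label{eul}
Let $L/\C(x)$ be a Galois extension of finite degree $D$. Then
\[
\chi(\Or(L,x))=\frac{2-2g(L)}{D}.
\]
If $g(L)=0$, the signature of $\Or(L,x)$ is empty for $D=1$ and is in
\eqref{list} for $D>1$.
\end{lemma}

\begin{proof}
The fiber of $x$ over $a$ has $D/\nu(a)$ points, so the formula is
\eqref{rh} for $L'=\C(x)$. The case $D=1$ is clear. If $g(L)=0$ and $D>1$,
the signature $(\nu_1,\dots,\nu_j)$ satisfies
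\[
\sum_{i=1}^j\Bigl(1-\frac1{\nu_i}\Bigr)=2\Bigl(1-\frac1D\Bigr),
\qquad 2\le\nu_i\le D.
\]
Each summand lies between $1/2$ and $1-1/D$. So either $j=2$ and
$\nu_1=\nu_2=D$, or $j=3$ and $1/\nu_1+1/\nu_2+1/\nu_3>1$. The solutions of
this inequality are the triples in \eqref{list}.
\end{proof}

\section{Equation $A\circ X=X\circ B$ and invariant fields}
In this section $A,B,X$ are as in Theorem \ref{main}. Put
\[
K=\C(X),\qquad E=\C(z),
\]
and extend the endomorphism $h\mapsto h\circ B$ of $E$ to an embedding
$\sigma:\Omega\to\Omega$. This is possible because $\Omega$ is algebraically
closed and algebraic over $E$. By \eqref{semi},
\[
\sigma(z)=B(z),\qquad \sigma(X)=A(X),
\]
so $\sigma$ maps each of $E$ and $K$ into itself. Consequently, the fields
\[
E_i=K\sigma^i(E)=\C(X,B^{\circ i}),\qquad i\ge0,
\]
satisfy $E=E_0\supseteq E_1\supseteq\dots\supseteq K$ and
$E_{i+1}=K\sigma(E_i)$. As $[E:K]$ is finite, we may fix $k\ge1$ with
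$E_k=E_{k+1}$. The field $M=E_k$ then satisfies
\begin{equation}\label{M}
K\sigma(M)=M,\qquad \sigma^k(E)\subseteq M\subseteq E.
\end{equation}

\begin{lemma}\label{lur}
If $M=K$, then \eqref{chain} holds for some rational functions $U_i,V_i$.
\end{lemma}

\begin{proof}
By the L\"uroth theorem $E_i=\C(W_i)$, and we may take $W_0=z$, $W_k=X$.
Since $W_i\in E_{i-1}$ and $\sigma(W_{i-1})\in E_i$, there are rational
functions $U_i,V_i$ with
\[
W_i=U_i\circ W_{i-1},\qquad W_{i-1}\circ B=V_i\circ W_i,\qquad 1\le i\le k.
\]
It follows that $X=U_k\circ\dots\circ U_1$ and that
\[
(V_i\circ U_i)\circ W_{i-1}=W_{i-1}\circ B,\qquad
(U_i\circ V_i)\circ W_i=W_i\circ B.
\]
Each $W_i$ is surjective, so at most one function $F$ satisfies
$F\circ W_i=W_i\circ B$. For $i=0$, $0<i<k$, and $i=k$, this gives
respectively $B=V_1\circ U_1$, $U_i\circ V_i=V_{i+1}\circ U_{i+1}$, and
$U_k\circ V_k=A$.
\end{proof}

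\begin{lemma}\label{key}
Let $L$ be the Galois closure of $M/K$, and let $N=EL$. Then
\[
K\sigma(L)=L,\qquad E\sigma(N)=N,\qquad g(N)=g(L)\le1.
\]
\end{lemma}

\begin{proof}
The extension $\sigma(L)/\sigma(K)$ is Galois of degree $[L:K]$. By
\eqref{gal}, the field $K\sigma(L)$ is therefore Galois over $K$, of degree
at most $[L:K]$. It contains $K\sigma(M)=M$, so it contains $L$, and hence
it equals $L$. Since $E$ contains both $\sigma(E)$ and $K$, we also get
\[
E\sigma(N)=E\sigma(L)=EK\sigma(L)=EL=N.
\]
Next, $\sigma(L)$ is a subfield of $L$ of the same genus, and
\[
[L:\sigma(L)]=\frac{[L:K]\,[K:\sigma(K)]}{[\sigma(L):\sigma(K)]}
=\deg A\ge2.
\]
By \eqref{rh}, this forces $g(L)\le1$. Finally, \eqref{M} gives
\[
\sigma^k(N)=\sigma^k(E)\,\sigma^k(L)\subseteq L\subseteq N,
\]
and so $g(N)=g(\sigma^k(N))\le g(L)\le g(N)$.
\end{proof}

\section{Proof of Theorem \ref{main} and examples}
We keep the notation of the previous section. If $M=K$, then (I) holds by
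Lemma \ref{lur}. Assume that $M\ne K$. By \eqref{gal}, the extension $N/E$
is Galois, and
\begin{equation}\label{deg}
[N:E]=[L:L\cap E]\le[L:M]<[L:K].
\end{equation}
Define
\[
\Or_1=\Or(N,z),\qquad \Or_2=\Or(L,X).
\]
Three applications of Lemma \ref{abh}, together with \eqref{iso} and
Lemma \ref{key}, give
\begin{align*}
X^*\Or_2&=X^*\Or(L,X(z))=\Or(EL,z)=\Or_1,\\
A^*\Or_2&=A^*\Or(\sigma(L),A(X))=\Or(K\sigma(L),X)=\Or_2,\\
B^*\Or_1&=B^*\Or(\sigma(N),B(z))=\Or(E\sigma(N),z)=\Or_1.
\end{align*}
So all arrows in (II) are minimal holomorphic maps. If $g\in\{0,1\}$ is the
common genus of $L$ and $N$, then by Lemma \ref{eul}
\[
\chi(\Or_1)=\frac{2-2g}{[N:E]},\qquad \chi(\Or_2)=\frac{2-2g}{[L:K]}.
\]

Let $g=0$. Then \eqref{deg} shows that $0<\chi(\Or_2)<\chi(\Or_1)$ and that
$[L:K]>1$. The signatures are given by Lemma \ref{eul}, and (b) holds.

Let $g=1$. Then both Euler characteristics vanish, and the map
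$R_L\to R_{\sigma(L)}$ is unramified by \eqref{rh}. Let $\nu$ be the
function defining $\Or_2$, let $p\in R_L$, and put $b=X(p)$. We compute the
local degree of $\sigma(X)=A(X)$ at $p$ in two ways. Factoring this function
through $R_{\sigma(L)}$ and using \eqref{iso}, we get $\nu(A(b))$. Factoring
it through $X$, we get $\nu(b)\deg_bA$. Thus $A$ satisfies \eqref{lattes}.
The same argument with $N,z,\Or_1$ in place of $L,X,\Or_2$ applies to $B$,
and (a) holds. The theorem is proved. \qed

\medskip
We end with two examples. First, let $B=V\circ U$, $A=U\circ V$, and $X=U$.
Then $E_1=K$, so $M=K$. Since $U$ is arbitrary, the Galois closure of $E/K$
may have arbitrarily large genus. This is why $E$ must be replaced by $M$
before the closure is taken.

Second, let $A=B=T_d$ and $X=T_n$ be Chebyshev polynomials, with $d\ge2$.
Write $n=n_1n_2$, where $n_2$ is the largest divisor of $n$ prime to $d$,
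and assume that $n_2\ge3$. If $z=(w+w^{-1})/2$, then $\C(w)/K$ is Galois,
and its group consists of the maps $w\mapsto\zeta w^{\pm1}$ with
$\zeta^n=1$. Such a map fixes $E_i$ exactly when $\zeta^{d^i}=1$. The Galois
correspondence now gives
\[
M=\C(T_{n_1}),\qquad L=\C(w^{n_1}),\qquad N=\C(w).
\]
The signatures of $\Or_2$ and $\Or_1$ are $(2,2,n_2)$ and $(2,2)$. For
$n_1>1$ the solution is not primitive and $L\ne N$, but both fields have
genus zero, as Lemma \ref{key} predicts.

\end{document}
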